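\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1in]{geometry}

\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Nef}{\mathrm{Nef}}
\newcommand{\Psef}{\mathrm{Psef}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sT}{\mathscr T}
\newcommand{\sG}{\mathscr G}
\newcommand{\sD}{\mathscr D}
\newcommand{\sO}{\mathscr O}
\newcommand{\fn}{\mathfrak n}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Products and flag varieties]{Fano varieties with $\Nef(X)=\Psef(X)$: products and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
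A $\mathbb Q$-factorial klt Fano variety $X$ of dimension $n$ and Picard number $\rho$ with $\Nef(X)=\Psef(X)$ maps onto a product of at least $\rho^2/(2n-\rho)$ varieties of positive dimension. We find the optimal bound for all $n$ and $\rho$, and we characterize the complete flag variety in the extremal case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among Fano varieties, the rational homogeneous spaces are the best understood. A recurring question in classification theory is how much of their structure is forced by positivity alone. Campana and Peternell conjectured that a smooth Fano variety with nef tangent bundle is homogeneous \cite{CP91}, and a proof has recently been announced by Jiang and Li \cite{JL26}. Earlier, Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski showed that a smooth Fano variety whose elementary contractions are smooth $\p^1$-fibrations is of the form $G/B$ \cite{OSWW17}.

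Both hypotheses imply the much weaker condition $\Nef(X)=\Psef(X)$, which says that every effective divisor is nef. It holds for every Fano variety of Picard number $1$, so one can only hope to describe how $X$ is assembled from such pieces. This has been done for the two largest values of the Picard number, by Druel \cite[Thm. 1.1]{Dru16} and by Ou \cite[Thm. 1.3]{Ou15}. Their explicit lists give the following statement.

\begin{thm}[Druel, Ou]\label{thm-known}
Let $X$ be an $n$-dimensional Fano variety with locally factorial canonical singularities and $\Nef(X)=\Psef(X)$. Then $\rho(X)\leqslant n$. If $\rho(X)=n$, then $X$ is a finite cover of $(\p^1)^n$. If $\rho(X)=n-1$ and $X$ is smooth in codimension $2$, then $X$ is a finite cover of $(\p^1)^{n-2}\times\p^2$ or of $(\p^1)^{n-3}\times W$, for a hypersurface $W\subseteq\p^2\times\p^2$.
\end{thm}

In these two cases $X$ maps onto a product with many factors. We determine what remains of this for every value of the Picard number. Let $s(X)$ be the largest integer $s$ for which $X$ has a surjective morphism onto a product of $s$ varieties of positive dimension. For a rational homogeneous space, $s(X)$ is the number of simple factors. Let $\Fl_r$ be the variety of complete flags in $\C^{r+1}$. It has Picard number $r$ and dimension $r(r+1)/2$.

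\begin{thm}\label{thm-main}
Let $1\leqslant s\leqslant\rho$, and write $\rho=r_1+\cdots+r_s$ with integers $r_k$ which differ by at most $1$. If $X$ is a $\mathbb Q$-factorial klt Fano variety of dimension $n$ with $\Nef(X)=\Psef(X)$, $\rho(X)=\rho$ and $s(X)=s$, then
\begin{equation}\label{eq-main}
n\geqslant\dim(\Fl_{r_1}\times\cdots\times\Fl_{r_s}).
\end{equation}
In particular,
$$s(X)\geqslant\frac{\rho^2}{2n-\rho}.$$
If equality holds in \eqref{eq-main}, then $X$ is a finite cover of a product $X_1\times\cdots\times X_s$ of varieties of the same kind, with $s(X_k)=1$, $\rho(X_k)=r_k$ and $\dim X_k=r_k(r_k+1)/2$. Conversely, every triple $(n,\rho,s)$ satisfying \eqref{eq-main} is realized by a smooth $X$.
\end{thm}

For $\rho=n$ and $\rho=n-1$ we recover the $n$ and $n-2$ factors of Theorem \ref{thm-known}. At the other end, if $X$ maps onto no nontrivial product, then
$$n\geqslant\rho(\rho+1)/2 .$$
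This is exactly the bound satisfied by the homogeneous spaces of simple groups. Thus products appear as soon as $\rho\geqslant\sqrt{2n}$.

The earlier inequalities known to us are linear in $\rho$. They are the bound $\rho\leqslant n$ of Wi\'sniewski \cite{Wis91} and Druel, and the Mukai inequality $\rho(\iota-1)\leqslant n$ for smooth $X$ of pseudoindex $\iota$ (see \cite[\S7]{EFG25} for the present class and \cite{OAI26} in general). For smooth $X$ with $\Nef(X)=\Psef(X)$ and $s(X)=1$, our proof gives
\begin{equation}\label{eq-mukai}
\rho(\iota-1)+\frac{\rho(\rho-1)}2\leqslant n,
\end{equation}
and equality occurs for every $\rho$ and every $\iota\geqslant2$.

The factors in Theorem \ref{thm-known} also have small dimension. This too extends to arbitrary Picard number.

\begin{thm}\label{thm-small}
Let $X$ be a $\mathbb Q$-factorial klt Fano variety of dimension $n$ and Picard number $\rho$ with $\Nef(X)=\Psef(X)$. Then $X$ maps onto a product of at least $\rho^2/(8n)$ Fano varieties, each of Picard number $1$ and of dimension at most $8n^2/\rho^2$. Both bounds are optimal up to the value of the constant.
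\end{thm}

Our last theorem is a statement of Campana--Peternell type in which the tangent bundle is not assumed nef and the contractions are not assumed smooth. Consider the following condition.
\begin{enumerate}
\item[$(*)$] At a general point of $X$, the tangent spaces to the fibers of all the nonconstant fibrations on $X$ span a proper subspace.
\end{enumerate}
It holds for $G/P$ with $G$ simple, because the highest root involves every simple root.

\begin{thm}\label{thm-flag}
Let $X$ be a $\mathbb Q$-factorial klt Fano variety of Picard number $\rho\geqslant3$ with $\Nef(X)=\Psef(X)$. The following are equivalent.
\begin{enumerate}
\item[1.] $X$ satisfies $(*)$ and $\dim X\leqslant\rho(\rho+1)/2$.
\item[2.] $X$ is a finite cover of $\Fl_\rho/\Gamma$ for a finite group $\Gamma\subseteq\mathrm{PGL}_{\rho+1}(\C)$.
\end{enumerate}
If these conditions hold and $X$ is smooth, then we can take $\Gamma=\{1\}$. If in addition $X$ has pseudoindex at least $2$, then $X\cong\Fl_\rho$.
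\end{thm}

Nontrivial covers do occur, for example the double cover of $\Fl_\rho$ branched along a smooth anticanonical divisor. The condition $(*)$ cannot be weakened to $s(X)=1$, as Construction \ref{const} shows. We do not classify the extremal varieties of Theorem \ref{thm-main} which fail $(*)$.

\medskip
\textit{Outline of the proofs.} The fibers of the elementary contractions define $\rho$ foliations whose brackets span the tangent space. We give these foliations rationally independent weights and filter the tangent space by the weights of brackets. The result is an $\mathbb N^\rho$-graded Lie algebra of dimension $n$, whose degrees we call roots. This is a multigraded form of Tanaka's symbol algebra \cite{Tan70}. Symbol algebras were used on Fano manifolds by Hwang and Mok \cite{HM02}, and for the distributions defined by Mori contractions by Li \cite{Li22}.

Join two extremal rays by an edge if some root involves both. An independent set in this graph gives a surjection onto a product. The key point is that different edges require different roots, so the graph has at most $n-\rho$ edges. Theorem \ref{thm-main} then follows from Tur\'an's theorem. In the situation of Theorem \ref{thm-flag}, the roots are forced to be those of type $A_\rho$. One of the bases of $X$ then carries families of curves and surfaces which satisfy the classical axiom of planes. This produces a local isomorphism with $\Fl_\rho$, which we show to be algebraic and then finite. We do not use \cite{JL26} or \cite{OAI26}.

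\section{Notation and preliminaries}

All varieties are defined over $\C$, and we follow \cite{KM98} for singularities and for the cone and contraction theorems. A fibration is a surjective morphism with connected fibers between normal projective varieties. The pseudoindex of a smooth Fano variety is the least anticanonical degree of a rational curve on it.

Let $X$ be a $\mathbb Q$-factorial klt Fano variety with $\Nef(X)=\Psef(X)$. The cone $\NE(X)$ is polyhedral, and its faces correspond to the fibrations on $X$. The contraction of a nonzero face has positive relative dimension \cite[Lem. 4.4]{Dru16}. Its base is again a $\mathbb Q$-factorial klt Fano variety on which the two cones agree \cite[Lem. 5.1]{Ou15}.

We will use two elementary facts about an effective divisor $D$ on $X$. If $D$ misses a general fiber of the contraction of a ray, then it has degree zero on that ray. If $D$ has degree zero on a face, then it contains every fiber of the corresponding contraction which it meets, so it misses a general fiber.

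A set of vertices of a graph is independent if it contains no edge. We need Tur\'an's theorem \cite{Tur41} in the following form.

\begin{thm}[Tur\'an]\label{thm-turan}
Let $\rho,s,r_k$ be as in Theorem \ref{thm-main}. A graph on $\rho$ vertices with no independent set of size $s+1$ has at least $\sum_k\binom{r_k}2$ edges. Equality holds only for the disjoint union of complete graphs of sizes $r_1,\dots,r_s$. In particular, a graph with $m$ vertices and $e$ edges has an independent set of size at least $m^2/(m+2e)$.
\end{thm}

\section{Construction of Fano varieties with $\Nef(X)=\Psef(X)$}

In this section we give the examples which make our inequalities sharp. They are a variant of the spaces of orthogonal representations of graphs in \cite{LSS89}.

\begin{const}\label{const}
Let $G$ be a graph on $\{1,\dots,\rho\}$ with $e$ edges, and let $d_i$ be the degree of the vertex $i$. Choose integers $f_i\geqslant1$ and vector spaces $V_i$ of dimension $d_i+f_i+1$. For each edge $\{i,j\}$ choose a general bilinear form $B_{ij}$ on $V_i\times V_j$. Let $\p(V_i)$ be the space of lines in $V_i$, and let $X\subseteq\prod\p(V_i)$ be defined by the equations $B_{ij}=0$.
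\end{const}

\begin{lemma}\label{lem-const}
The variety $X$ is a smooth Fano variety with $\Nef(X)=\Psef(X)$, of dimension $\sum f_i+e$, Picard number $\rho$ and pseudoindex $1+\min f_i$. The number $s(X)$ is the largest size of an independent set of $G$.
\end{lemma}

\begin{proof}
Let $H_i$ be the hyperplane classes. Order the vertices in any way, and let $X_k\subseteq\prod_{i\leqslant k}\p(V_i)$ be defined by the edges among the first $k$ vertices. By Bertini's theorem, $X_k$ is smooth of the expected dimension. The fibers of $X_k\to X_{k-1}$ are the projectivized kernels of a general morphism
$$V_k\otimes\sO\longrightarrow\bigoplus_{i<k,\ \{i,k\}\in G}\sO(H_i).$$
The ranks of the two sides differ by at least $f_k+1\geqslant2$. So the locus of corank $c\geqslant1$ has codimension at least $c(c+2)$ in $X_{k-1}$, and its preimage has codimension at least $c(c+1)\geqslant2$ in $X_k$. Away from these loci we have a projective bundle of positive relative dimension. By induction, $X$ is irreducible and $\mathrm{Pic}(X)=\bigoplus\mathbb ZH_i$. By adjunction, $-K_X=\sum(f_i+1)H_i$.

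Putting the vertex $i$ last, we see that $X$ is covered by lines on which $H_i$ has degree $1$ and the other $H_j$ have degree $0$. Hence every effective divisor is a nonnegative combination of the $H_i$. This gives $\Nef(X)=\Psef(X)$ and the value of the pseudoindex.

Putting $i$ first, we see that $X\to\p(V_i)$ is a fibration. Every nonconstant fibration on $X$ dominates one of these. Taking Stein factorizations, we find that $s(X)$ is the largest size of a set $S$ for which $X\to\prod_{i\in S}\p(V_i)$ is surjective. Such a set contains no edge. Conversely, an independent set has this property, as one sees by putting its vertices first.
\end{proof}

Take for $G$ the complete graph on $\rho\geqslant3$ vertices, and $f_i=1$. Then $s(X)=1$ and $\dim X=\rho(\rho+1)/2$. All the bases of Picard number $1$ are equal to $\p^\rho$, so $X$ is not a finite cover of any $\Fl_\rho/\Gamma$.

\section{Fibrations on the varieties in Theorem \ref{thm-main}}

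From now on, $X$ is a $\mathbb Q$-factorial klt Fano variety with $\Nef(X)=\Psef(X)$, of dimension $n$ and Picard number $\rho$. We set $I=\{1,\dots,\rho\}$. The first lemma is known for smooth varieties (see \cite[\S7]{EFG25}). We prove it with the quotient argument used in \cite{BCD07}.

\begin{lemma}\label{lem-simplicial}
The cone $\NE(X)$ is simplicial.
\end{lemma}

\begin{proof}
We may assume $\rho\geqslant2$. Choose linearly independent extremal rays $R_1,\dots,R_\rho$. A general fiber of the contraction of $R_j$ is a klt Fano variety of positive dimension, hence is uniruled. So there is a proper covering family of connected rational $1$-cycles all of whose components have class in $R_j$.

Fix $i$, and consider the equivalence relation generated by the families with $j\neq i$. There are a dense open set $X^0\subseteq X$ and a proper morphism $q\colon X^0\to T$ whose fibers are equivalence classes \cite[Thm. IV.4.16]{Kol96}. If $T$ were a point, the $R_j$ with $j\neq i$ would span $\mathrm N_1(X)$, by \cite[Prop. IV.3.13.3]{Kol96}. Thus $\dim T>0$. Let $D_i$ be the closure of the preimage of a nonzero effective Cartier divisor on $T$. It misses a general fiber of $q$, so $D_i\cdot R_j=0$ for $j\neq i$. It is nef and nonzero, so $D_i\cdot R_i>0$. The inequalities $D_i\geqslant0$ now show that $\NE(X)=\sum R_i$.
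\end{proof}

For $J\subseteq I$, let $\pi_J\colon X\to Z_J$ be the contraction of the rays $R_i$ with $i\notin J$, so that $\rho(Z_J)=|J|$. We write $\pi_i$ and $Z_i$ when $J=\{i\}$. Let $\varphi_i\colon X\to Y_i$ be the contraction of $R_i$, and let $f_i\geqslant1$ be its relative dimension.

Let $K=\C(X)$, and let $\sT=\mathrm{Der}_\C(K)$ be the $n$-dimensional $K$-vector space of rational vector fields. Let $\sT_J\subseteq\sT$ consist of the fields which annihilate $\C(Z_{I\setminus J})$. These are the fields tangent to the fibers of the contraction of the rays in $J$. In particular $\dim\sT_i=f_i$. The morphism $Z_{A\cup B}\to Z_A\times Z_B$ contracts no curve, so it is finite. Hence
\begin{equation}\label{eq-cap}
\sT_J\cap\sT_{J'}=\sT_{J\cap J'}.
\end{equation}

\begin{lemma}\label{lem-generate}
The space $\sT_J$ is spanned over $K$ by the iterated brackets of elements of the $\sT_j$ with $j\in J$.
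\end{lemma}

\begin{proof}
These brackets span a foliation $\sG\subseteq\sT_J$. We first show that its leaves are algebraic. Choose a dense smooth open set $U$ on which $\sG$ is regular and on which each $\varphi_j$ is smooth with irreducible fibers. Start from a point of $U$, and saturate repeatedly by the fibers of the $\varphi_j|_U$, letting $j$ run cyclically through $J$. We obtain increasing irreducible constructible sets, all contained in one leaf of $\sG$. Their closures in $U$ stabilize to a variety $V$ with $\dim V\leqslant\operatorname{rank}\sG$. Since $\varphi_j|_U$ is open, $V$ is a union of its fibers for every $j\in J$. So $\sG$ is tangent to $V$, and $\dim V=\operatorname{rank}\sG$.

It follows that $\sG$ is the common kernel of the differentials of its rational first integrals. Let $g\ne0$ be one of them. Then $g\in\C(Y_j)$ for all $j\in J$, so its divisors of zeros and of poles have degree zero on these $R_j$. They therefore miss a general fiber of $\pi_{I\setminus J}$, and $g$ is constant on such a fiber. Thus $\sT_J\subseteq\sG$.
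\end{proof}

\section{The roots of $X$}

In this section we construct the Lie algebra on which all the proofs rest. Let $e_1,\dots,e_\rho$ be the standard basis of $\mathbb N^I$. A \emph{weight} is a linear form $w$ on $\mathbb Z^I$ such that the numbers $w(e_i)$ are positive and linearly independent over $\mathbb Q$. Fix a weight.

An iterated bracket has multidegree $\alpha\in\mathbb N^I\setminus\{0\}$ if it has $\alpha_i$ entries from $\sT_i$ for each $i$. Let $F_\alpha$ (resp. $F_{<\alpha}$) be the $K$-span of the brackets of multidegree $\beta$ with $w(\beta)\leqslant w(\alpha)$ (resp. $w(\beta)<w(\alpha)$). Set
$$\fn_\alpha=F_\alpha/F_{<\alpha},\qquad\fn=\bigoplus_\alpha\fn_\alpha .$$
The identity $[gu,v]=g[u,v]-v(g)u$ shows that $[F_\alpha,F_\beta]\subseteq F_{\alpha+\beta}$ and that the induced bracket on $\fn$ is $K$-bilinear. So $\fn$ is a graded Lie algebra over $K$, generated by the $\fn_{e_i}$. By Lemma \ref{lem-generate}, $\dim\fn=n$.

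We call $\alpha$ a \emph{root} if $\fn_\alpha\neq0$, and we say that $\alpha$ \emph{involves} $i$ if $\alpha_i>0$. The set of such $i$ is denoted by $\supp\alpha$. Let $\fn_J$ be the sum of the $\fn_\alpha$ with $\supp\alpha\subseteq J$. A subspace $W\subseteq\sT$ has an associated graded subspace $\gr W\subseteq\fn$ of the same dimension. The roots may depend on $w$.

\begin{lemma}\label{lem-gr}
\begin{enumerate}
\item[1.] We have $\dim\fn_{e_i}=f_i$.
\item[2.] We have $\fn_J\subseteq\gr\sT_J$ for all $J\subseteq I$.
\item[3.] For each $J$ there is a weight for which $\dim\fn_J=\dim\sT_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w(\beta)<w(e_i)$, then $\beta$ does not involve $i$. So $F_{<e_i}\subseteq\sT_{I\setminus i}$, and the first assertion follows from \eqref{eq-cap}. The second holds because $\sT_J$ is closed under brackets.

For the third, we may assume $\emptyset\neq J\neq I$. By Lemma \ref{lem-generate}, $\sT_J$ is spanned by finitely many brackets with entries in the $\sT_j$, $j\in J$. Choose $w$ so that all of these have weight less than $c=\min_{i\notin J}w(e_i)$. Every multidegree of weight less than $c$ is supported in $J$. Hence $\gr\sT_J=\bigoplus_{w(\alpha)<c}\fn_\alpha\subseteq\fn_J$.
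\end{proof}

Let $\theta$ be a nonzero rational $1$-form. Its \emph{order} is the multidegree $\alpha$ of least weight such that $\theta(F_\alpha)\neq0$. The order is a root, and $\theta$ induces a nonzero linear form on $\fn_\alpha$. Forms with distinct orders are linearly independent over $K$.

Let $\Omega_J$ be the annihilator of $\sT_{I\setminus J}$. It is the $K$-span of the forms pulled back from $Z_J$. The order of a nonzero element of $\Omega_J$ involves some index in $J$.

\begin{lemma}\label{lem-product}
Let $J_1,\dots,J_s$ be disjoint nonempty subsets of $I$ such that the support of no root meets two of them. Then $X\to Z_{J_1}\times\cdots\times Z_{J_s}$ is surjective.
\end{lemma}

\begin{proof}
Nonzero forms taken from different $\Omega_{J_k}$ have distinct orders. So the sum of the $\Omega_{J_k}$ is direct, and the differential of the morphism is generically surjective.
\end{proof}

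The next lemma is the main observation. We write $\beta\leqslant\alpha$ if $\beta_k\leqslant\alpha_k$ for all $k$. For a root $\alpha$, set
$$P(\alpha)=\{k\in I\mid\alpha-e_k\text{ is a root}\}.$$

\begin{lemma}\label{lem-pair}
Let $i\neq j$, and let $\alpha$ be minimal for $\leqslant$ among the roots involving both $i$ and $j$. Then
$$P(\alpha)=\{i,j\},\qquad\alpha_i=\alpha_j=1,\qquad\fn_\alpha=[\fn_{e_i},\fn_{\alpha-e_i}]=[\fn_{e_j},\fn_{\alpha-e_j}].$$
\end{lemma}

\begin{proof}
By minimality, any $k\in P(\alpha)$ satisfies $k\in\{i,j\}$ and $\alpha_k=1$. The set $P(\alpha)$ is nonempty because $\fn$ is generated by the $\fn_{e_k}$. By symmetry we may assume $i\in P(\alpha)$, so that $\alpha_i=1$.

By the Jacobi identity, the part of $\fn$ of degree $1$ in the index $i$ is generated by $\fn_{e_i}$ as a module over $\fn_{I\setminus i}$. Since $\alpha\neq e_i$, this gives
$$\fn_\alpha=\sum_{k\neq i}[\fn_{e_k},\fn_{\alpha-e_k}].$$
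Only $k=j$ can contribute. Hence $j\in P(\alpha)$, $\alpha_j=1$ and $\fn_\alpha=[\fn_{e_j},\fn_{\alpha-e_j}]$. Now exchange $i$ and $j$.
\end{proof}

Let $G$ be the graph on $I$ in which $i$ and $j$ are joined if some root involves both. Let $e(G)$ be its number of edges.

\begin{prop}\label{prop-edges}
We have $n\geqslant\sum_i f_i+e(G)$.
\end{prop}

\begin{proof}
For each edge $\{i,j\}$ choose a root as in Lemma \ref{lem-pair}. Different edges give different roots, since the edge is recovered as $P(\alpha)$. None of these roots is an $e_k$. We conclude by Lemma \ref{lem-gr}.1.
\end{proof}

\section{Proof of Theorems \ref{thm-main} and \ref{thm-small}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-product}, $G$ has no independent set of size $s+1$. Proposition \ref{prop-edges} and Theorem \ref{thm-turan} give
\begin{equation}\label{eq-refined}
n\geqslant\sum_i f_i+\sum_k\binom{r_k}2\geqslant\sum_k\frac{r_k(r_k+1)}2\geqslant\frac12\Big(\rho+\frac{\rho^2}s\Big).
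\end{equation}
This proves both inequalities.

Suppose that equality holds in \eqref{eq-main}. Then $G$ is a disjoint union of complete graphs on sets $J_k$ of sizes $r_k$. The morphism $X\to\prod Z_{J_k}$ contracts no curve, and it is surjective by Lemma \ref{lem-product}. Since $s(X)=s$, each factor has $s(Z_{J_k})=1$. So $\dim Z_{J_k}\geqslant r_k(r_k+1)/2$ by \eqref{eq-main}, and all these inequalities are equalities.

For the converse, apply Construction \ref{const} to the disjoint union of complete graphs of sizes $r_k$, with $\sum f_i=n-\sum\binom{r_k}2\geqslant\rho$.
\end{proof}

If $X$ is smooth, a general fiber of $\varphi_i$ is a smooth Fano variety of dimension $f_i$. By Mori's theorem it contains a rational curve of anticanonical degree at most $f_i+1$. So $f_i\geqslant\iota-1$, and \eqref{eq-mukai} follows from \eqref{eq-refined}. Construction \ref{const} for the complete graph, with $f_i=\iota-1$, gives equality.

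\begin{proof}[Proof of Theorem \ref{thm-small}]
Let $N_i=\sum_{\alpha_i>0}\dim\fn_\alpha$. By Lemma \ref{lem-gr}.2 applied to $I\setminus i$, we have $\dim Z_i\leqslant N_i$. Let $m_i$ be the degree of $i$ in $G$ plus one. If a root $\alpha$ involves $i$, then $|\supp\alpha|\leqslant m_i$. Hence
$$\sum_i\frac{N_i}{m_i}\leqslant\sum_\alpha\sum_{i\in\supp\alpha}\frac{\dim\fn_\alpha}{|\supp\alpha|}=n,
\qquad\sum_i m_i=\rho+2e(G)\leqslant2n .$$
The Cauchy--Schwarz inequality gives $\sum_i\sqrt{\dim Z_i}\leqslant\sqrt2\,n$. So at least $\rho/2$ indices satisfy $\dim Z_i\leqslant8n^2/\rho^2$. By Theorem \ref{thm-turan}, they contain an independent set of size at least $(\rho/2)^2/(2n)$. We conclude by Lemma \ref{lem-product}.

For optimality, consider the variety of flags of dimensions $r,r+1,\dots,2r-1$ in $\C^{3r}$. It has Picard number $r$ and dimension $(7r^2-3r)/2$, and its bases of Picard number $1$ have dimension at least $2r^2$. A product of any number of copies has $n/\rho<7r/2$. So it satisfies $s(X)=\rho/r<7\rho^2/(2n)$, and $\dim Z_i>\frac8{49}n^2/\rho^2$ for all $i$.
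\end{proof}

\section{Case of dimension $\rho(\rho+1)/2$}

Throughout this section we assume that $\rho\geqslant3$, that $X$ satisfies $(*)$ and that $n\leqslant\rho(\rho+1)/2$. Let $p_k\colon\Fl_\rho\to\mathrm{Gr}(k,\rho+1)$ be the projections. A germ of holomorphic map from $X$ is called algebraic if its graph is contained in an algebraic variety of dimension $n$. Our goal is the following proposition.

\begin{prop}\label{prop-local}
After renumbering the rays, there is an algebraic germ of isomorphism $\Phi$ from $X$, at a general point, to $\Fl_\rho$, which takes the fibers of $\pi_k$ to the fibers of $p_k$ for every $k$.
\end{prop}

We first determine the roots.

\begin{lemma}\label{lem-typeA}
We have $n=\rho(\rho+1)/2$. After renumbering, for every weight, $\fn$ is the Lie algebra of strictly upper triangular matrices of size $\rho+1$ with its usual grading. Its roots are the sums $e_a+\cdots+e_b$ over the intervals $[a,b]\subseteq I$. Moreover $\gr\sT_J=\fn_J$ for all $J$.
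\end{lemma}

\begin{proof}
By $(*)$ there is a nonzero form $\theta\in\bigcap_i\Omega_i$. Fix a weight. The order of $\theta$ involves every index, so $G$ is complete. Thus equality holds in Proposition \ref{prop-edges}, with all $f_i=1$. It follows that $n=\rho(\rho+1)/2$ and that all root spaces have dimension $1$. Besides the $e_i$, there is exactly one root $\alpha(i,j)$ for each pair, and it is characterized by $P(\alpha(i,j))=\{i,j\}$. By Lemma \ref{lem-pair},
\begin{equation}\label{eq-min}
\alpha(i,j)\leqslant\beta\quad\text{for every root }\beta\text{ involving }i\text{ and }j.
\end{equation}

Call a root a string $(k_1,\dots,k_t)$ if it equals $e_{k_1}+\cdots+e_{k_t}$ with distinct indices, and the roots below it are exactly the sums of consecutive terms. The ordering is then unique up to reversal. We show by induction on $t=\sum\alpha_k$ that every root $\alpha$ is a string. This is clear for $t\leqslant2$.

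Let $\alpha=\alpha(a,b)$ with $t\geqslant3$, and write the root $\alpha-e_b$ as a string $(k_1,\dots,k_{t-1})$. It equals $\alpha(k_1,k_{t-1})$. If $a$ were not one of its ends, then \eqref{eq-min} would give $\alpha-e_b\leqslant\alpha-e_a$, which is false. So we may assume $a=k_1$. In the same way, $b$ is an end of the string $\alpha-e_a$. That string is therefore $(k_2,\dots,k_{t-1},b)$ or $(b,k_2,\dots,k_{t-1})$. For $t=3$ the two agree up to reversal.

Suppose that $t\geqslant4$ and that the second case occurs. Put $c=k_{t-1}$. Then $e_b+e_c$ is not a root, so $\fn_{e_b}$ and $\fn_{e_c}$ commute. By Lemma \ref{lem-pair},
$$\fn_\alpha=[\fn_{e_b},[\fn_{e_c},\fn_{\alpha-e_b-e_c}]]=[\fn_{e_c},[\fn_{e_b},\fn_{\alpha-e_b-e_c}]].$$
Hence $c\in P(\alpha)$, a contradiction. So all sums of consecutive terms of $(k_1,\dots,k_{t-1},b)$ are roots. The one with ends $i\neq j$ has $i,j$ in its set $P$, so it is $\alpha(i,j)$. Thus there are no other roots below $\alpha$, and the induction is complete.

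The order of $\theta$ is a string which uses all the indices, and by \eqref{eq-min} it lies above every root. Hence the roots are the intervals for some ordering of $I$. In particular the generators of $\fn$ satisfy the Serre relations of type $A_\rho$. So $\fn$ is a quotient of the upper triangular algebra, and the dimensions agree.

It remains to remove the dependence on $w$. Choose a generator $v_i$ of each $\sT_i$. For every weight, the order of $\theta$ is $\sum e_i$. Therefore, for a permutation $(k_1,\dots,k_\rho)$ of $I$,
$$\theta([v_{k_1},[v_{k_2},\dots,[v_{k_{\rho-1}},v_{k_\rho}]\dots]])\neq0$$
if and only if each set $\{k_t,\dots,k_\rho\}$ is an interval. The displayed condition does not depend on $w$, and every interval occurs in such a permutation. So the intervals do not depend on $w$, and neither does $\dim\fn_J$. The last assertion now follows from parts 2 and 3 of Lemma \ref{lem-gr}.
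\end{proof}

We now work in a small analytic neighborhood of a general point $x_0\in X$. Set $Z=Z_1$, which has dimension $\rho$. For $2\leqslant k\leqslant\rho$, let $\Lambda_k(x)\subseteq Z$ be the image under $\pi_1$ of the local fiber of $\pi_k$ through $x$. By Lemma \ref{lem-typeA} and \eqref{eq-cap}, it is a submanifold of dimension $k-1$. The leaf of $\sT_{[1,k-1]}$ through $x$ lies in that fiber, and its image also has dimension $k-1$. So the two images have the same germ, and
$$\pi_1(x)\in\Lambda_2(x)\subseteq\Lambda_3(x)\subseteq\cdots\subseteq\Lambda_\rho(x).$$
Their tangent spaces at $\pi_1(x)$ define a rational map $\gamma$ from $X$ to the bundle of complete flags in the tangent spaces of $Z$.

\begin{lemma}\label{lem-gauss}
The map $\gamma$ is a local isomorphism at $x_0$. Locally, $\Lambda_k(x)$ depends only on the point $\pi_1(x)$ and on its tangent space there.
\end{lemma}

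\begin{proof}
The source and the target have the same dimension, so it suffices to show that $d\gamma$ kills no nonzero $v\in\sT_{I\setminus1}$. Let $\sD_k=\sT_{I\setminus1}+\sT_{I\setminus k}$. The tangent space of $\Lambda_k$ is $\sD_k/\sT_{I\setminus1}$, and its derivative along $v$ is the map $u\mapsto[v,u]$ modulo $\sD_k$. By Lemma \ref{lem-typeA} and a dimension count, $\gr\sD_k$ is the sum of the root spaces of the intervals which do not contain $[1,k]$.

The leading term of $v$ belongs to an interval $[a,b]$ with $a\geqslant2$. Choose $u\in\sT_{[1,a-1]}\subseteq\sD_a$ whose leading term belongs to $[1,a-1]$. Then $[v,u]$ has a nonzero leading term belonging to $[1,b]$. So $[v,u]\notin\sD_a$, which proves the first assertion.

The point $\pi_1(x)$ and the germ $\Lambda_k(x)$ are constant on the leaves of $\sT_{I\setminus\{1,k\}}$. These leaves have dimension $\binom{k-1}2+\binom{\rho-k+1}2$. This is also the dimension of the space of complete flags in $\C^\rho$ with a given member of dimension $k-1$. The second assertion follows.
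\end{proof}

The next lemma is a form of the classical theorem on the axiom of planes. We include the proof because our curves and surfaces are given only in an open set of directions. We use Weyl's theorem: in dimension at least $3$, a torsion-free connection whose projective Weyl tensor vanishes has local coordinates in which its geodesics are straight lines (see \cite[Ch. III]{Eis27}; the proof is the same in the holomorphic case).

\begin{lemma}\label{lem-flat}
There is a local isomorphism $\delta$ from $Z$ to $\p^\rho$ which takes each $\Lambda_k(x)$ to an open subset of a linear subspace.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-gauss}, in suitable coordinates $(t,y)\in\C\times\C^{\rho-1}$ the curves $\Lambda_2$ are the solutions of a system $y''=A(t,y,y')$. Fix a point of $Z$, and regard $A$ as a function of the slope $p$. For $(p,q)$ in an open set, there is a surface $\Lambda_3$ tangent to $(1,p)$ and $(0,q)$. It contains the curves with slopes $p+\varepsilon q$ for small $\varepsilon$.

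Let $g$ be a function vanishing on this surface. Differentiating $g$ twice along these curves shows that $dg(0,A(p+\varepsilon q))$ is a polynomial of degree at most $2$ in $\varepsilon$. Hence $(0,\partial_q^3A(p))$ is tangent to the surface, that is,
$$\partial_q^3A(p)\in\C q .$$
By the identity theorem this holds for all $p$ and $q$. Differentiating in $p$ gives $\partial_r\partial_q^3A\in\C q$ for all $r$. In particular $\partial_q^4A=c(q)q$ for a cubic form $c$. Differentiating this equality with respect to $q$ in the direction $r$ gives $c(q)r\in\C q$. Since $\rho-1\geqslant2$, we get $c=0$. Thus $A$ is a polynomial of degree at most $3$ in $p$, whose cubic part is $Q(p)p$ for a quadratic form $Q$. Such a system is the equation of the unparametrized geodesics of a torsion-free connection.

The second fundamental form of a surface $\Lambda_3$ vanishes on an open set of directions at each point. So these surfaces are totally geodesic. The curvature therefore satisfies $R(u,v)v\in\C u+\C v$ for $(u,v)$ in an open set, hence for all $u,v$. For fixed $v$, the map $u\mapsto R(u,v)v$ is then a scalar modulo $\C v$. Taking traces and using $R(v,v)v=0$, we obtain a bilinear form $b$ with
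$$R(u,v)v=b(v,u)v-b(v,v)u .$$
Define a bilinear form $S$ by $S(v,u)-2S(u,v)=b(v,u)$. The curvature tensor of a torsion-free connection is determined by the values $R(u,v)v$, so
$$R(u,v)v'=S(v,v')u-S(u,v')v+(S(v,u)-S(u,v))v'.$$
This says that the Weyl tensor vanishes, and we obtain $\delta$ taking the curves $\Lambda_2$ to lines.

Finally, by Lemma \ref{lem-gauss}, $\Lambda_k(x)$ contains the curves $\Lambda_2$ through $\pi_1(x)$ in an open set of its tangent directions. So its image is linear.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-local}]
Let $\Phi(x)$ be the flag formed by $\delta(\pi_1(x))$ and the linear spans of the $\delta(\Lambda_k(x))$. If we identify $\Fl_\rho$ with the flag bundle of $T_{\p^\rho}$, then $\Phi=d\delta\circ\gamma$. So $\Phi$ is a local isomorphism. The map $p_k\circ\Phi$ is constant on the fibers of $\pi_k$, and $\dim Z_k=k(\rho+1-k)$ by Lemma \ref{lem-typeA}. Hence $\Phi$ matches the two families of fibers.

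It remains to show that $\delta$ is given by algebraic functions. Let $z_0=\pi_1(x_0)$, and choose a nearby point $a_0\neq z_0$ on $\Lambda_2(x_0)$. For $a$ near $a_0$ and $z$ near $z_0$, the line through $\delta(a)$ and $\delta(z)$ comes from a curve $\Lambda_2$. Let $h_a(z)\in\p(T_aZ)$ be its tangent direction at $a$.

For fixed $a$, the map $h_a$ is algebraic. Indeed, consider the algebraic set of pairs $(\xi,\xi')\in Z_{\{1,2\}}\times_{Z_2}Z_{\{1,2\}}$ with $\xi$ lying over $a$. Near the pair under consideration, the image of $\xi'$ in $Z$ identifies this set with a neighborhood of $z_0$. On it, $h_a$ is a rational function of $\xi$, given by the first component of $\gamma$.

On the other hand, $h_a\circ\delta^{-1}$ is the linear projection from $\delta(a)$. Two projections with different centers map $\p^\rho$ birationally onto its image in $\p^{\rho-1}\times\p^{\rho-1}$. So $\delta$ is a rational function of $h_a$ and $h_{a'}$ for general $a\neq a'$. Hence $\delta$ and $\Phi$ are algebraic.
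\end{proof}

\section{Proof of Theorem \ref{thm-flag}}

We need one more lemma, which turns a birational map into an isomorphism.

\begin{lemma}\label{lem-iso}
Let $X\dashrightarrow X'$ be a birational map to a normal projective variety. If its inverse contracts no divisor, then it is an isomorphism.
\end{lemma}

\begin{proof}
Let $A$ be a general very ample divisor on $X'$ and let $M$ be its strict transform. Then $M$ is big, hence ample, because $\Nef(X)=\Psef(X)$. On a common resolution, the pullback of $M$ is the pullback of $A$ plus an effective divisor which is exceptional over $X$. By assumption this divisor is also exceptional over $X'$. So suitable multiples of $M$ and $A$ have the same section ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-flag}]
Assume the second condition. Since $X$ and $\Fl_\rho/\Gamma$ have the same Picard number, the pullback identifies their nef cones. So the $\pi_k$ are the Stein factorizations of the maps $X\to\mathrm{Gr}(k,\rho+1)/\Gamma$. The first condition for $X$ then follows from the same condition for $\Fl_\rho$.

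Assume the first condition, and let $\Phi$ be as in Proposition \ref{prop-local}. It becomes a rational map on a finite Galois cover of $X$. Each Galois conjugate of $\Phi$ also takes the fibers of the $\pi_k$ to the fibers of the $p_k$. So two conjugates differ by a local automorphism of $\Fl_\rho$ which preserves these families of fibers. Such an automorphism is determined by the induced local automorphism of $\p^\rho$, and the latter takes an open set of lines to lines. By the identity theorem it takes all lines to lines, so it is projective. Thus the Galois group acts on $\Phi$ through a finite group $\Gamma\subseteq\mathrm{PGL}_{\rho+1}(\C)$. We obtain a dominant generically finite map $X\dashrightarrow\Fl_\rho/\Gamma$.

Let $X'$ be the normalization of $\Fl_\rho/\Gamma$ in $K$, and let $D'\subseteq X'$ be a prime divisor. Its image pulls back to a nonzero effective divisor on $\Fl_\rho$. That divisor has positive degree on the fibers of one of the $\rho$ natural $\p^1$-bundles $\Fl_\rho\to B_j$. So $D'$ dominates $B_j/\Gamma$, and its valuation is trivial on $\C(B_j/\Gamma)$. By \eqref{eq-cap} and Proposition \ref{prop-local}, $\C(Y_j)$ is the algebraic closure of this field in $K$. Hence the valuation is trivial on $\C(Y_j)$. The generic fiber of $\varphi_j$ is a normal projective curve, so the valuation is given by a closed point of it, and thus by a prime divisor of $X$. Lemma \ref{lem-iso} now gives $X\cong X'$. This proves the second condition.

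Suppose that $X$ is smooth. The fixed locus in $\Fl_\rho$ of a nontrivial element of $\Gamma$ is a union of products of flag varieties of its eigenspaces. It has codimension at least $\rho\geqslant2$. So the normalization of a component of $X\times_{\Fl_\rho/\Gamma}\Fl_\rho$ dominating $X$ is \'etale over $X$ in codimension $1$. By purity, and because $X$ is simply connected, it is isomorphic to $X$. Hence $X$ is a finite cover of $\Fl_\rho$.

In particular, all the fibers of the $\varphi_j$ are curves, so the $\varphi_j$ are conic bundles \cite[Thm. 3.1]{And85}. If the pseudoindex is at least $2$, they have no singular fibers. Then $X\cong G/B$ by \cite[Thm. 1.2]{OSWW17}. The condition $(*)$ forces $G$ to be simple. A simple group of rank $\rho$ with $\rho(\rho+1)/2$ positive roots is of type $A_\rho$. Thus $X\cong\Fl_\rho$.
\end{proof}

\end{document}
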